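# Schmidt Spectrum of Correlated Airy Photons: An Analytical Limit Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spatial entanglement of photon pairs down-converted from a finite-energy Airy pump, keeping both transverse dimensions, the sinc phase matching, the walk-off and the phase of the two-photon amplitude. As the strength τ of the cubic phase mask grows, the rescaled Schmidt spectrum converges to that of an explicit family of lattice matrices. The Schmidt number grows as τ²/ln²τ, with a closed-form prefactor that does not depend on the walk-off. We also give its logarithmic corrections and a lower bound valid for all parameters. The entanglement entropy grows as 2 ln τ, and the Rényi entropies change their growth rate at index two, beyond which the pump caustic dominates. The mask changes neither the pair rate nor the far-field coincidences.

## I. Introduction

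The Airy packet of Berry and Balazs keeps its shape while accelerating in free space [1]. Its finite-energy version is produced by sending a Gaussian beam through a cubic phase mask and a lens [2]. Airy profiles have since been observed with heralded photons [3] and with entangled pairs [4] from spontaneous parametric down-conversion (SPDC). Recently, Sau *et al.* [5] derived the coincidence patterns of an Airy-pumped type-I crystal with walk-off. They estimated the entanglement by numerically decomposing the square root of these patterns along one transverse direction. For a 10 mm crystal this gave a Schmidt number of about 4 in the near field and 77 in the far field. A pure state has only one Schmidt spectrum, however, and propagation does not change it. The two values differ because the phase has been discarded, an effect well documented for quadratic phases [6–8].

Analytical results on the true spectrum cover other situations. With Gaussian phase matching, closed forms exist for Gaussian pumps [9] and, since the work of Jinushi and Kobayashi [10], for all Laguerre–Gaussian pumps. With sinc phase matching, Gatti *et al.* [11] obtained the Schmidt number for a nearly plane-wave pump with negligible walk-off. Full decompositions with the sinc function are computed numerically [9,12]. To our knowledge, no analytical Schmidt spectrum has been given for an Airy pump.

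In this work we solve the model of Ref. [5] in the limit of a strong mask, where the pump approaches the ideal Airy beam. The crystal length and the walk-off are arbitrary but fixed. There are three results.

1. The whole Schmidt spectrum has an explicit limit law, Eq. (9). This holds for any phase-matching function.
2. The Schmidt number satisfies $K/K_*\to1$, with $K_*$ the closed form in Eq. (15). Equation (19) gives the corrections, and $K\ge K_*/3$ holds for all parameters.
3. All other Rényi entropies of index $\alpha\ge1$ are found up to a vanishing error, Eqs. (22), (26) and (27).

Section II fixes the model. Sections III, IV and V derive the three results in turn, and Sec. VI concludes.

## II. Analytical Model

### A. Biphoton amplitude

For collinear, degenerate type-I SPDC at low gain, the amplitude of Ref. [5] is

$$
\Phi\propto\prod_{j=x,y}e^{i[l(\kappa_{1j}+\kappa_{2j})+iw]^3/3}\int_{-L}^{0}dz\,
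e^{iz\left[N(\kappa_{1y}+\kappa_{2y})+|\kappa_1-\kappa_2|^2/2K_p\right]}.
$$

Here $l$ is the Airy scale, $w$ the truncation parameter, $L$ the crystal length, $N$ the walk-off angle and $K_p$ the pump wave number. We set $\sigma=l\sqrt w$, $k=\sigma\kappa_1$, $k'=\sigma\kappa_2$, $Q=k+k'$, $q=k-k'$, and

$$
\tau=w^{-3/2},\qquad \beta=\frac{L}{2K_p\sigma^2},\qquad \nu=\frac{NL}{\sigma}.
$$

After dropping a linear phase, which only displaces each photon,

$$
\Phi(k,k')=e^{i\tau\Theta(Q)}F(k,k'),\qquad \Theta(Q)=\tfrac13\sum_jQ_j^3, \tag{1}
$$

$$
F=\mathcal N e^{-|Q|^2}h(\nu Q_y+\beta|q|^2),\qquad h(u)=\int_{-1}^0e^{iuz}\,dz. \tag{2}
$$

Increasing $\tau$ at fixed $\beta$ and $\nu$ means strengthening the mask while keeping the same laser and crystal. All limits below are taken in this way. The letter $C$ denotes constants that may depend on $\beta$ and $\nu$ but not on $\tau\ge2$.

If $\varphi$ is even and $W$ is even in $Q_y$, then

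$$
\int dk\,dk'\,W(Q)\,\varphi(\nu Q_y+\beta|q|^2)=\frac{\pi}{4\beta}\int W\,dQ\int_0^\infty\varphi(u)\,du. \tag{3}
$$

Indeed, $dk\,dk'=dQ\,dq/4$, the $q$ integral equals $(\pi/\beta)\int_{\nu Q_y}^\infty\varphi$, and the odd part of this in $Q_y$ drops out. Since $|h(u)|=|\mathrm{sinc}(u/2)|$, we have $\int_0^\infty|h|^2=\pi$ and $\int_0^\infty|h|^4=2\pi/3$. Normalization therefore gives $\mathcal N^2=8\beta/\pi^3$.

### B. Schmidt decomposition

Let $T$ be the operator with kernel $\Phi$. The Schmidt weights $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of $TT^\dagger$. The Rényi entropies are $S_\alpha=(1-\alpha)^{-1}\ln\sum_n\lambda_n^\alpha$, with $S_1=-\sum_n\lambda_n\ln\lambda_n$. The Schmidt number $K=e^{S_2}$ is given by

$$
K^{-1}=\int\Phi(k_1,k_1')\,\Phi^*(k_2,k_1')\,\Phi(k_2,k_2')\,\Phi^*(k_1,k_2')\;dk_1\,dk_2\,dk_1'\,dk_2'. \tag{4}
$$

The same formula holds in every detection plane, and replacing $\Phi$ by $|\Phi|$ can only increase the integral. Estimates based on the square root of the coincidences are therefore lower bounds on $K$. The far-field estimate does not depend on $\tau$ at all.

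### C. Pump field inside the crystal

For $f_z(\xi)=\int dQ\,\hat f_z(Q)e^{iQ\cdot\xi}$ with $-1\le z\le0$, let $T[f]$ be the operator with kernel

$$
\int_{-1}^0dz\,\hat f_z(Q)\,e^{i\beta z(|Q|^2+|q|^2)}.
$$

We write $\|T\|_r$ for the Schatten norm, so that $\|T\|_{2\alpha}^{2\alpha}=\sum_n\lambda_n^\alpha$.

Because $|Q|^2+|q|^2=2|k|^2+2|k'|^2$, the exponential is a product of single-photon phases. The kernel $\hat f_z(k+k')$ is a reflection followed by a convolution, and its operator norm is $\sup|f_z|$. Hence $\|T[f]\|_\infty\le\|f\|_\infty$.

Next we substitute $u=\beta|q|^2$, extend the $u$ integral to the whole line, and apply Plancherel's theorem in $z$ and in $Q$. This gives $\|T[f]\|_2^2\le\|f\|_2^2/8\beta$. Interpolating between the two bounds [13], a device also used for orthonormal Strichartz estimates [14], we get

$$
\|T[f]\|_r\le(8\beta)^{-1/r}\,\|f\|_{L^r([-1,0]\times\mathbb R^2)},\qquad 2\le r\le\infty. \tag{5}
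$$

Our state is $T=T[\mathcal NE]$, where $\hat E_z=e^{i\tau\Theta}m_z$ and $m_z(Q)=\exp[-|Q|^2+iz(\nu Q_y-\beta|Q|^2)]$. In position space,

$$
E_z=4\pi^2\tau^{-2/3}\left[\mathrm{Ai}(\tau^{-1/3}\xi_x)\,\mathrm{Ai}(\tau^{-1/3}\xi_y)\right]*g_z. \tag{6}
$$

The function $g_z=(2\pi)^{-2}\int m_ze^{iQ\cdot\xi}dQ$ is a complex Gaussian with unit integral, whose height, width and center are bounded uniformly in $z$.

## III. Schmidt Spectrum

In this section $F$ in Eq. (1) is any normalized square-integrable function, in any number $d$ of transverse dimensions. Poled, type-II and non-collinear sources are thus included. We describe the spectrum by the probability measure

$$
\mu_\tau=\sum_n\lambda_n\,\delta_{\tau^d\lambda_n},
$$

where $\delta_u$ is the unit mass at $u$.

### A. Lattice matrices

Along each axis, two pump rays with momenta $\pm p_j$ cross at each point on the bright side of the caustic. A signal momentum $k$ is then coupled to the idler momenta $\pm p_j-k_j$, and repeating this step generates a lattice. For $p\in(0,\infty)^d$ and $\theta\in\prod_j[0,2p_j)$, we define a matrix indexed by $m,n\in\mathbb Z^d$:

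$$
J_{p,\theta}(m,n)=
\begin{cases}
F(p-\theta-2pm,\ \theta+2pn), & m-n\in\{0,1\}^d,\\
0, & \text{otherwise}.
\end{cases} \tag{7}
$$

Products of vectors are taken componentwise. Each point $(k,k')$ occurs in exactly one entry, up to a null set, so $\int dp\,d\theta\,\|J_{p,\theta}\|_2^2=\|F\|_2^2$. With $\omega(p)=\prod_j(p_j/\pi)$, we can therefore define a probability measure $\mu$ on $(0,\infty)$ by

$$
\int\varphi\,d\mu=\int dp\,d\theta\ \mathrm{Tr}\left[JJ^\dagger\,\varphi\!\left(JJ^\dagger/\omega(p)\right)\right]. \tag{8}
$$

We now prove the limit law

$$
\boxed{\ \lim_{\tau\to\infty}\sum_n\lambda_n\,\varphi(\tau^d\lambda_n)=\int\varphi\,d\mu\ } \tag{9}
$$

for every bounded continuous $\varphi$. The argument uses moments, as in Szegő's limit theorems [15].

### B. Smooth amplitudes

Suppose first that $F$ is smooth and compactly supported away from the planes $Q_j=0$. It need not be normalized. For an integer $M\ge1$,

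$$
\sum_n\lambda_n^M=\int\delta(k_1-k_{M+1})\prod_{i=1}^M\Phi(k_i,k_i')\,\Phi^*(k_{i+1},k_i'),
$$

with integration over all the momenta. We introduce $y_{2i-1}=k_i+k_i'$ and $y_{2i}=-(k_{i+1}+k_i')$. The change to the variables $(k_1,y_1,\dots,y_{2M})$ has unit Jacobian, and $k_1-k_{M+1}=\sum_ay_a$. Writing the delta function as a Fourier integral and using that $\Theta$ is odd, we obtain

$$
\sum_n\lambda_n^M=\left(\frac{\tau}{2\pi}\right)^d\int dX\int dk_1\,dy\ e^{i\tau\sum_a[\Theta(y_a)-X\cdot y_a]}\,\mathcal B(k_1,y). \tag{10}
$$

Here $\mathcal B$ is the product of the $2M$ factors $F$ and $F^*$. It is smooth, and on its compact support every $|y_{aj}|$ is bounded away from zero.

The phase is stationary in $y$ when $y_{aj}^2=X_j$. For $X$ outside a suitable compact subset of $(0,\infty)^d$, integration by parts makes the inner integral $O([\tau(1+|X|)]^{-n})$ for every $n$.

Inside that subset we put $X_j=p_j^2$. The stationary points $y_{aj}=\varepsilon_{aj}p_j$, with $\varepsilon_{aj}=\pm1$, are nondegenerate. The stationary-phase formula, which is uniform in $p$ and $k_1$ [16], gives for the $y$ integral

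$$
(\tau^d\omega)^{-M}\left[\sum_\varepsilon\mathcal B(k_1,\varepsilon p)\,
e^{i\sum_jn_j(\pi/4-2\tau p_j^3/3)}+O(\tau^{-1})\right],\qquad n_j=\sum_a\varepsilon_{aj}.
$$

We also have $(\tau/2\pi)^d\,dX=\tau^d\omega\,dp$. Terms with some $n_j\ne0$ tend to zero after integration over $p_j$, by the Riemann–Lebesgue lemma.

The remaining terms have $k_{M+1}=k_1$. They are exactly the closed walks of length $2M$ on the lattice of Eq. (7). Writing $k_1=p-\theta-2pm$, we find

$$
\tau^{d(M-1)}\sum_n\lambda_n^M\longrightarrow\int dp\,d\theta\ \omega^{1-M}\,\mathrm{Tr}(JJ^\dagger)^M. \tag{11}
$$

Thus every moment of $\mu_\tau$ converges to the corresponding moment of $\mu$. The measure $\mu$ has compact support, because $\|J\|_\infty\le2^d\sup|F|$ and $\omega$ is bounded below wherever $J\ne0$. It is therefore determined by its moments, and Eq. (9) follows for these $F$.

### C. General amplitudes

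Let $F$ and $\tilde F$ be two amplitudes. Mirsky's inequality [17] states that the $\ell^2$ distance between the ordered singular values of two operators is at most their Hilbert–Schmidt distance. Together with the Cauchy–Schwarz inequality it gives, for every $\tau$,

$$
\sum_n|\lambda_n-\tilde\lambda_n|\le(\|F\|_2+\|\tilde F\|_2)\,\|F-\tilde F\|_2. \tag{12}
$$

The same bound holds for the eigenvalues of $JJ^\dagger$ after integration over $p$ and $\theta$.

For $\varphi\in C_c^1(0,\infty)$, the function $u\varphi(u)$ is Lipschitz. Both sides of Eq. (9) are therefore continuous in $F\in L^2$, uniformly in $\tau$. The amplitudes of Sec. III B are dense in $L^2$, so Eq. (9) holds for all $F$ and these $\varphi$. Since $\mu_\tau$ and $\mu$ are probability measures on $(0,\infty)$, it extends to all bounded continuous $\varphi$. This completes the proof.

One consequence concerns the least number $n_\eta$ of modes carrying a fraction $\eta\in(0,1)$ of the weight. Let $u_\tau(y)$ and $u(y)$ be the decreasing quantile functions of $\mu_\tau$ and $\mu$. Then $n_\eta$ differs from $\tau^d\int_0^\eta dy/u_\tau(y)$ by less than one. Weak convergence gives $u_\tau\to u$ almost everywhere, and monotonicity bounds $1/u_\tau$ on $(0,\eta]$. Hence

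$$
\frac{n_\eta}{\tau^d}\longrightarrow\int_0^\eta\frac{dy}{u(y)}\in(0,\infty).
$$

## IV. Schmidt Number

From here on $d=2$ and $F$ is given by Eq. (2). The Schmidt number is sensitive to the largest weights and needs a separate calculation.

### A. Exact integral

In Eq. (4) we set $k_{1,2}=(P+q)/2\pm s$ and $k'_{1,2}=(P-q)/2\pm t$, with Jacobian 4. The four mask phases add up to $8\tau\sum_jP_js_jt_j$. The phase-matching functions enter through

$$
H(P,s,t)=\int dq\ h_{++}h_{-+}^*h_{--}h_{+-}^*,\qquad
h_{\varepsilon\varepsilon'}=h\!\left(\nu(P+\varepsilon s+\varepsilon't)_y+\beta|q+\varepsilon s-\varepsilon't|^2\right),
$$

whose value at the origin is $H_0=2\pi^2/3\beta$.

For a function of three real variables, define $\mathcal Ig=(4\tau/\pi)\int dP\,ds\,dt\,e^{8i\tau Pst}g$. The Gaussian integral

$$
\int da\,db\ e^{8i\tau vab-4a^2-4b^2}=\frac{\pi}{4\sqrt{1+\tau^2v^2}} \tag{13}
$$

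shows that $\mathcal I$ applied to $e^{-4(P^2+s^2+t^2)}$ equals

$$
\Lambda(\tau)=\int_{-\infty}^{\infty}\frac{e^{-4v^2}\,dv}{\sqrt{v^2+\tau^{-2}}}=e^{2/\tau^2}K_0(2/\tau^2)=2\ln\tau-\gamma+o(1). \tag{14}
$$

Here $K_0$ is the modified Bessel function and $\gamma$ is Euler's constant. With $G=e^{-4(|P|^2+|s|^2+|t|^2)}H/H_0$, Eq. (4) becomes

$$
\frac{K_*}{K}=\frac{\mathcal I_x\mathcal I_yG}{\Lambda^2},\qquad
K_*=\frac{3\pi^2\tau^2}{32\,\beta\,\Lambda(\tau)^2}. \tag{15}
$$

The number $K_*$ is what the nearly-plane-wave formula of Ref. [11] yields for an Airy profile. That formula is derived for small $\beta$ and $\nu$. We shall see that $K_*$ controls $K$ without either restriction.

As a check, consider the Gaussian model $F\propto e^{-|Q|^2-c|q|^2}$. There $H=(\pi/4c)e^{-4c(|s|^2+|t|^2)}$, and the same steps give exactly

$$
K=\frac{\pi\tau^2}{16\,c\,\Lambda\!\left(\tau/(1+c)\right)^2}.
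$$

For $\tau\to0$ this reduces to the Law–Eberly value $(1+c)^2/4c$ [9].

### B. Bounds for all parameters

When $\nu=0$, $H$ does not depend on $P$, and the $P$ integral is a positive Gaussian. Hölder's inequality gives $|H|\le H_0$, so $K\ge K_*$. Rescaling $q$ shows that $H/H_0\to1$ as $\beta\to0$. This bound is therefore sharp at every $\tau$.

With walk-off we use Eq. (5). The field $E_z$ is a product of two one-dimensional factors $e_z$, each satisfying

$$
\int|e_z|^4d\xi=8\pi\int dP\,ds\,dt\ e^{8i(\tau P-\beta z)st}e^{-4(P^2+s^2+t^2)}\le\frac{2\pi^2\Lambda}{\tau}.
$$

The inequality again uses the positivity of the $P$ integral. Thus $K^{-1}\le\mathcal N^4(8\beta)^{-1}(2\pi^2\Lambda/\tau)^2=3/K_*$. For all $\tau,\beta>0$ we have shown

$$
\boxed{\ K\ge K_*/3\ \text{ for every }\nu,\qquad K\ge K_*\ \text{ for }\nu=0.\ } \tag{16}
$$

For example, take the values $w=0.05$, $l=100\ \mu$m and $L=0.1$ mm of Ref. [5], with $K_p=2\pi/(0.5\ \mu\mathrm m)$. Then $\tau^2=8000$, $\Lambda\approx8.41$ and $\beta\approx0.0080$. The full two-dimensional state has $K_*\approx1.3\times10^4$, and hence $K>4\times10^3$.

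### C. Strong mask

For $g(P,s,t)$ on $\mathbb R^3$, let $[g]$ be the supremum of $e^{P^2+s^2+t^2}|\partial_s^a\partial_t^b\partial_P^cg|$ over all points and all $a,b\le1$, $c\le2$. Define

$$
\mathcal Ag=\sum_{e}\int_{-\infty}^\infty\frac{dv}{|v|}\left[g(ve)-e^{-4v^2}g(0)\right],
$$

where $e$ runs over the three coordinate unit vectors. We need the estimate

$$
\mathcal Ig=\Lambda\,g(0)+\mathcal Ag+O(\tau^{-1}\ln^2\tau)\,[g]. \tag{17}
$$

To prove it, define for each variable $v$ the operators $R_vg=e^{-4v^2}g|_{v=0}$ and $D_v=1-R_v$. By the mean value theorem, each $D_v$ supplies a factor $|v|$ at the cost of one derivative. We decompose

$$
1=D_sD_t+(R_sR_t+D_sR_t+R_sD_t)(R_P+D_P).
$$

There are three kinds of terms.

- The term with no $D$ gives $\Lambda g(0)$.
- In the three terms with one $D$, Eq. (13) leaves a one-dimensional integral with weight $(v^2+\tau^{-2})^{-1/2}$. Replacing this weight by $|v|^{-1}$ gives $\mathcal Ag$. The error is $O(\tau^{-1})[g]$, since $\int[1-|v|(v^2+\tau^{-2})^{-1/2}]\,dv=2/\tau$.
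- In the three terms with two $D$'s, we integrate first over the remaining variable. This is either a Gaussian integral or, for $D_sD_t$, a $P$ integral that can be integrated by parts twice. Each such term is bounded by
$$
C\tau[g]\int\frac{|ab|\,e^{-a^2-b^2}}{(1+\tau|ab|)^2}\,da\,db=O(\tau^{-1}\ln^2\tau)\,[g].
$$

This establishes Eq. (17).

We apply it first to the $x$ variables of $G$ and then to the $y$ variables. This requires at most four derivatives in $s,t$ and four in $P$. Every derivative of $h$ is $O(1/(1+|u|))$, and only derivatives in $s$ or $t$ produce a power of $q$. The differentiated integrand of $H$ is therefore bounded by $(1+|q|)^{-4}$ times a polynomial in $P,s,t$, so all the required norms are finite. Since Eq. (17) also gives $|\mathcal Ig|\le C\ln\tau\,[g]$, the total error is $O(\tau^{-1}\ln^3\tau)$.

It remains to evaluate $\mathcal A$ on the coordinate axes. The $P_x$ axis contributes nothing, since $H=H_0$ there. On the $P_y$ axis, $H=(\pi/\beta)\int_{\nu P_y}^\infty|h|^4$ has even part $H_0$, so this axis contributes nothing either. The $s_j$ and $t_j$ axes contribute equally. With $\nu_x=0$, $\nu_y=\nu$ and $e_j$ the unit vector along $j$, they give

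$$
\begin{aligned}
B_1&=2\sum_{j=x,y}\int_{-\infty}^\infty\frac{dv}{|v|}\,e^{-4v^2}\,[1-\rho_j(v)],\\
\rho_j(v)&=\frac1{H_0}\int dq\,\left|h(\nu_jv+\beta|q+ve_j|^2)\,h(-\nu_jv+\beta|q-ve_j|^2)\right|^2.
\end{aligned} \tag{18}
$$

The coefficient $B_0=\mathcal A_x\mathcal A_yG$ is also independent of $\tau$. We obtain

$$
\boxed{\ \frac{K_*}{K}=1-\frac{B_1}{\Lambda}+\frac{B_0}{\Lambda^2}+O\!\left(\frac{\ln\tau}{\tau}\right),\qquad
K\sim\frac{3\pi^2}{128\,\beta}\,\frac{\tau^2}{\ln^2\tau}.\ } \tag{19}
$$

In laboratory units, $K\sim\pi^2K_pl^2/(48Lw^2\ln^2w)$ as $w\to0$ at fixed $l^2w$. To leading order $K$ is inversely proportional to the crystal length. The walk-off, which blurs the near-field Airy pattern [5], enters only the corrections.

## V. Entanglement Entropies

### A. Indices below two

To take logarithms and powers in Eq. (9), we must control both tails of $\mu_\tau$.

For the upper tail, Eq. (6) and $|\mathrm{Ai}(y)|\le C|y|^{-1/4}$ give $|e_z(\xi)|\le C(\tau|\xi|)^{-1/4}$. The norm $\|e_z\|_2$ is a constant. Splitting the integral at $|\xi|=\tau$ yields $\int|e_z|^r\le C_r\tau^{1-r/2}$ for $2\le r<4$. Equation (5) then implies

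$$
\sup_{\tau\ge2}\int u^{\alpha-1}\,d\mu_\tau<\infty,\qquad 1\le\alpha<2. \tag{20}
$$

For the lower tail, the decay of $h$ and $h'$ gives

$$
|\Phi|\le\frac{Ce^{-|Q|^2/2}}{1+|k|^2},\qquad|\nabla_k\Phi|\le C\tau e^{-|Q|^2/4}.
$$

For $R\ge1$, divide $[-R,R]^2$ into $n_0=\lceil2\tau R^3\rceil^2$ equal squares. Let $\Pi$ project onto the functions of $k$ that are constant on each square and vanish outside. The exterior contributes at most $CR^{-2}$ to $\|(1-\Pi)T\|_2^2$. By Poincaré's inequality, the interior contributes at most $C(\tau R^2)^{-2}\tau^2R^2=CR^{-2}$.

Since $\Pi T$ has rank at most $n_0$, it follows that $\sum_{n>n_0}\lambda_n\le CR^{-2}$. For $u\le1$ we choose $R=u^{-1/8}$ and find

$$
\mu_\tau\big((0,u]\big)\le n_0u\tau^{-2}+CR^{-2}\le Cu^{1/4}. \tag{21}
$$

Equations (20) and (21) make $\ln u$ and $u^{\alpha-1}$, for $1<\alpha<2$, uniformly integrable. Therefore

$$
\boxed{\ S_1=2\ln\tau-\int\ln u\,d\mu+o(1),\qquad
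S_\alpha=2\ln\tau+\frac{\ln\int u^{\alpha-1}d\mu}{1-\alpha}+o(1)\quad(1<\alpha<2).\ } \tag{22}
$$

The constant in $S_1$ can be located without diagonalizing $J$. Normalize one matrix $J$ and let $\varrho=JJ^\dagger$. This matrix couples only sites with $|m_j-m_j'|\le1$. Its diagonal part is therefore the average of its four conjugates by $1$, $(-1)^{m_x}$, $(-1)^{m_y}$ and $(-1)^{m_x+m_y}$.

Mixing four states of equal entropy raises the entropy by an amount between 0 and $\ln4$ [18]. Each row of $J$ has at most four entries, so passing from the diagonal of $\varrho$ to the distribution $|J(m,n)|^2$ again adds between 0 and $\ln4$. Integration over $p$ and $\theta$ gives

$$
-\int\ln u\,d\mu=-\int dk\,dk'\,|F|^2\ln\frac{\pi^2|F|^2}{|Q_xQ_y|}-\Delta,\qquad0\le\Delta\le\ln16. \tag{23}
$$

By Eq. (3), the averages over $|F|^2$ that appear here do not depend on $\nu$. They are

$$
\langle2|Q|^2\rangle=1,\qquad\langle\ln|Q_xQ_y|\rangle=-\gamma-3\ln2,\qquad\langle-\ln|h|^2\rangle=2(1-\gamma).
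$$

The last one follows from $\int_0^\infty\mathrm{sinc}^2v\,\ln\sin^2v\,dv=-\pi\ln2$ and from differentiating

$$
\int_0^\infty v^{a-2}\sin^2v\,dv=\frac{2^{-a}\,\Gamma(1+a)\sin(\pi a/2)}{a(1-a)}
$$

at $a=0$. Hence, for every crystal length and walk-off,

$$
S_1=\ln\frac{\pi\tau^2}{64\beta}+3(1-\gamma)-\Delta+o(1),\qquad0\le\Delta\le\ln16. \tag{24}
$$

### B. Indices above two

Let $r=2\alpha>4$. For a profile $A(\xi)$, define $T_A=T[f]$ with $f_z=\tau^{-2/3}A(\tau^{-1/3}\cdot)*g_z$. By Eq. (6), our state corresponds to $A=4\pi^2\mathcal N\,\mathrm{Ai}(\xi_x)\mathrm{Ai}(\xi_y)$. This profile belongs to $L^r$ precisely because $r>4$. Equation (5) and Young's inequality give

$$
\tau^{2(r-1)/3r}\,\|T_A\|_r\le C\|A\|_r,\qquad \tau^{2/3}\|T_A\|_\infty\le C\|A\|_\infty. \tag{25}
$$

Since $T_A$ is linear in $A$, it suffices to find the limit for profiles with $\hat A\in C_c^\infty$. These are dense in $L^r$ and, in the supremum norm, among continuous functions vanishing at infinity.

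For such a profile the kernel of $T_A$ is $\hat A(\tau^{1/3}Q)F/\mathcal N$. We use the variables of Sec. III B, rescale $y\to\tau^{-1/3}y$, and apply dominated convergence with $|F|\le C/(1+|k|^2)$. For each integer $M\ge1$ this gives

$$
\tau^{2(2M-1)/3}\,\mathrm{Tr}(T_AT_A^\dagger)^M\longrightarrow\frac1{(2\pi)^2}\int|A|^{2M}d\xi\int|h(4\beta|k|^2)|^{2M}dk.
$$

The eigenvalues of $\tau^{4/3}T_AT_A^\dagger$ lie in a fixed interval by Eq. (25). Uniform polynomial approximation of $u^{\alpha-1}$ on that interval extends the limit from $M$ to real $\alpha>2$. Returning to the Airy profile, and using $16\pi^4\mathcal N^2=128\pi\beta$, we obtain for every $\alpha>2$

$$
\boxed{\ \sum_n\lambda_n^\alpha\sim8\,(128\pi\beta)^{\alpha-1}\left(\int_{-\infty}^\infty|\mathrm{Ai}|^{2\alpha}\right)^2\left(\int_0^\infty|h|^{2\alpha}\right)\tau^{-2(2\alpha-1)/3}.\ } \tag{26}
$$

The largest weight follows in the same way. For $\hat A\in C_c^\infty$, the moments above and $\max|h|=1$ imply $\liminf\tau^{2/3}\|T_A\|_\infty\ge\|A\|_\infty$. Equation (5), the uniform continuity of $A$ and $\int g_z=1$ give the matching upper limit. By density,

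$$
\lambda_1\sim128\pi\beta\,(\max|\mathrm{Ai}|)^4\,\tau^{-4/3}. \tag{27}
$$

The exponent in Eq. (27) is the known one for oscillatory operators with a fold in each coordinate [19].

Altogether, $S_\alpha/\ln\tau$ tends to 2 for $1\le\alpha\le2$, and to $2(2\alpha-1)/[3(\alpha-1)]$ for $\alpha>2$. Low indices count the modes spread over the Airy tail, while high indices count those at the caustic. This is the entanglement counterpart of Berry's observation that caustics dominate the high intensity moments of a classical wave [20].

## VI. Conclusions

We have obtained the Schmidt spectrum of Airy-pumped photon pairs in the strong-mask limit, together with the Schmidt number and all Rényi entropies of index at least one. These quantities belong to the state and are the same in every detection plane. A cubic mask raises the number of significant modes as $\tau^2$ without changing the pair rate, and far-field coincidences reveal none of this growth. The Schmidt number sits exactly at the transition between tail and caustic. It therefore falls short of $e^{S_1}$, and of the number of modes carrying any fixed fraction of the weight, by a factor of order $\ln^2\tau$.

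The results assume low gain, monochromatic paraxial fields and a crystal wide enough to contain the pump. Among the results for the sinc model, Eqs. (15) and (16) hold at every $\tau$. The asymptotic formulas hold at fixed $\beta$ and $\nu$, and we do not claim that they are uniform in these parameters. We have not determined whether the factor 3 in Eq. (16) can be removed.
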